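\documentclass[12pt,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\tw}{\tilde{\omega}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\hg}{\hat{\gamma}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dw}{\frac{d^2w}{\pi}}
\newcommand{\dv}{\frac{d^2v}{\pi}}

\begin{document}

\title{Noncommutative Dirac oscillator in an inhomogeneous magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the lowest Landau levels of the (2+1) dimensional noncommutative
Dirac oscillator in an inhomogeneous magnetic field are mapped exactly onto
those of an ordinary Dirac particle in an effective magnetic field. No symmetry
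of the field and no expansion in the noncommutative parameter is used. The
excited levels of the two systems obey two-sided bounds, both saturated by a
uniform field. For a uniform field plus a trace class inhomogeneity of any
strength, we prove a sum rule for the effective flux and find the degeneracy of
the levels $E=\pm mc^2$. At the two critical fields this gives a noncommutative
Aharonov--Casher theorem, in which the degeneracies depend on the flux and on
one further gauge invariant integer. When this integer is nonzero, bound states
of both spins can coexist, even at zero total flux.
\end{abstract}
\maketitle

Noncommuting coordinates appear in the low energy description of D-branes and of
charges in strong magnetic fields \cite{sewi,done}. Quantum mechanical models
allow their effects to be followed beyond perturbation theory. The standard
setting is the plane \cite{napo}
\begin{equation}
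[x,y]=i\theta,\qquad [x_i,p_j]=i\hbar\delta_{ij},\qquad [p_x,p_y]=0,
\label{ncr}
\end{equation}
where we take $\theta>0$.

The Dirac oscillator \cite{mosz} is a natural relativistic system to place on
this plane. Its commutative version is related to the Jaynes--Cummings and
anti-Jaynes--Cummings (AJC) models and changes chirality at a critical magnetic
field \cite{berm}. In a vector potential ${\bf A}$ the Hamiltonian is
\begin{equation}
H=c\,\boldsymbol{\alpha}\cdot\Big({\bf p}-\frac{e}{c}{\bf A}
-im\omega\beta{\bf r}\Big)+\beta mc^2 .
\label{dom}
\end{equation}
For an electron on the plane (\ref{ncr}), Mandal and Rai \cite{mara} showed that
a uniform field $B$ only shifts $\omega$ to $\tw=\omega-|e|B/2mc$, and found
lowest Landau levels (LLL) of the commutative form. Panella and Roy \cite{paro}
solved the uniform problem for all field strengths and discovered a second
critical field. Recently Sarkar, Jim and Chowdhury \cite{sjc} treated general
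affine potentials on the Moyal plane, and found no eigenvalues when the field is
cancelled. These solutions need a potential which is linear in the coordinates.
Outside that class, Gross and Nekrasov \cite{grne} constructed fermion zero
modes in particular backgrounds, the flux tube solitons or fluxons
\cite{poly,grne}. On the commutative plane much more is known, since the theorem
of Aharonov and Casher \cite{ahca} and its extensions \cite{ervo,rosh} give the
LLL for a field of general shape. We know of no corresponding result on the
plane (\ref{ncr}).

In this article we obtain such a result. We map the LLL of (\ref{dom}) in an
inhomogeneous field onto those of a commutative problem, compare the excited
levels, and count the LLL in each phase and at both critical fields. The
effective field is the curvature of a bundle of eigenvectors, an object
introduced by Cowen and Douglas \cite{codo}. Coherent states and their Berry
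connection have also been used to assign a commutative geometry and gauge field
to noncommuting D-brane coordinates \cite{ishi}. Our way of exchanging two
commuting operators is borrowed from the Nahm transform \cite{dokr}, and our sum
rule is in the spirit of the trace formulas for almost commuting operators
\cite{heho}. The new results are statements (I)--(III) below.

We choose $\alpha_x=\sigma_x$, $\alpha_y=\sigma_y$, $\beta=\sigma_z$ and write
$z=x+iy=\sqrt{2\theta}\,a$, where $a$ is the annihilation operator on a Fock
space $\cF$. Each spinor component is a Hilbert--Schmidt operator $\psi$ on
$\cF$. Functions of $x,y$ act on it from the left, while
$p_x\psi=(\hbar/\theta)[y,\psi]$ and $p_y\psi=-(\hbar/\theta)[x,\psi]$. The
oscillator term combines with ${\bf A}$ into the potential
$\boldsymbol{\cA}={\bf A}+(m\omega c/e)(-y,x)$, and Eq.~(\ref{dom}) becomes
\begin{equation}
H=\begin{pmatrix} mc^2 & i\varepsilon D^\dagger\\
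-i\varepsilon D & -mc^2\end{pmatrix},\qquad
D\psi=Z\psi-\psi a,\qquad \varepsilon=\hbar c\sqrt{2/\theta},
\label{ham}
\end{equation}
with the covariant coordinate
$Z=a-i(e/\hbar c)\sqrt{\theta/2}\,(\cA_x+i\cA_y)$. A gauge transformation acts
as $\psi\to U\psi$, $Z\to UZU^\dagger$. The covariant field strength $\cB$ enters
through
\begin{equation}
\rho\equiv[Z,Z^\dagger]=1+\frac{e\theta}{\hbar c}\cB,\qquad
\cB=\partial_x\cA_y-\partial_y\cA_x-\frac{ie}{\hbar c}[\cA_x,\cA_y].
\label{rho}
\end{equation}
The uniform field of Ref.~\cite{mara} corresponds to
\begin{equation}
Z=\lambda a,\qquad \rho=\lambda^2,\qquad \lambda=1+m\tw\theta/\hbar .
\label{unif}
\end{equation}
Here $\lambda=1$ is the critical field $B=2m\omega c/|e|$, and $\lambda=-1$ is
the second critical field of Ref.~\cite{paro}.

We make three assumptions throughout. First, $Z$ is closed, and $Z$ and
$Z^\dagger$ have the same dense domain $\cD$. Second, the field is bounded, in
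the sense that
\begin{equation}
\la Z^\dagger u,Z^\dagger u'\ra-\la Zu,Zu'\ra=\la u,\rho u'\ra,
\qquad u,u'\in\cD,
\label{form}
\end{equation}
with $\rho$ a bounded operator. Third, $Z$ is Fredholm of index one, like $a$.
The first and third assumptions are automatic for $Z=\lambda a+V$ with
$\lambda\neq0$ and $V$ bounded.\footnote{We use the standard facts that the
index of a semi-Fredholm operator is unchanged by small bounded perturbations
and by relatively compact ones \cite{kato}. Scalar products are linear in the
second argument, and $\partial,\db$ denote $\partial/\partial w$,
$\partial/\partial\bar w$.} For a complex number $w$ put $T_w=Z-w$.
Equation~(\ref{form}) holds equally with $T_w$ in place of $Z$. We call the field
{\it regular} if for some $\kappa>0$
\begin{equation}
\|T_w^\dagger u\|^2\geq\kappa\|u\|^2\qquad
\text{for all } w\in\mathbb{C},\ u\in\cD .
\label{reg}
\end{equation}
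Every field with $\rho\geq\kappa$ is regular. This includes every field with
$\|\cB\|<\hbar c/|e|\theta$, whatever its shape and whether or not it decays.

For a regular field we shall find an entire, nowhere vanishing $\gamma(w)\in\cD$
with $Z\gamma(w)=w\gamma(w)$. Define
\begin{equation}
\phi(w)=|w|^2-\ln\|\gamma(w)\|^2,\qquad b=\partial\db\phi,\qquad
D_c=\db+\tfrac12(\db\phi).
\label{eff}
\end{equation}
If $D$ is replaced by $D_c$ in Eq.~(\ref{ham}), one gets the ordinary Dirac
Hamiltonian on the commutative plane $z=\sqrt{2\theta}\,w$, in the gauge
invariant field $B_{\rm eff}=\hbar c\,b/e\theta$. The LLL of $H$ are the spin up
states in $\ker D$, with $E=mc^2$, and the spin down states in $\ker D^\dagger$,
with $E=-mc^2$. We call their numbers $n_+$ and $n_-$. The other energies are
$\pm(m^2c^4+\varepsilon^2\nu)^{1/2}$, with $\nu>0$ in the spectrum of
$D^\dagger D$. Let $\nu_1\leq\nu_2\leq\dots$ be the min-max values of
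$D^\dagger D$ on $(\ker D)^\perp$, so that $\nu_1$ is the gap, and let $\mu_j$ be
those of $D_c^\dagger D_c$ on $(\ker D_c)^\perp$. Our results are the following.

\medskip
(I) {\it For every regular field there is a unitary map of $\ker D_c$ onto
$\ker D$ and a bounded isomorphism of $\ker D_c^\dagger$ onto $\ker D^\dagger$,
given in Eqs.~(\ref{up}) and (\ref{down}). Moreover, with $1/0=\infty$,}
\begin{equation}
\frac{1}{\mu_j}-1\;\leq\;\frac{1}{\nu_j}\;\leq\;
\frac{1}{\kappa^2\mu_j}+\frac1\kappa,\qquad j=1,2,\dots
\label{levels}
\end{equation}

(II) {\it If the field is regular and $\rho=\lambda^2+F$, with $\lambda\neq0$
real and $F$ of trace class, then $b_1=b-(1-\lambda^{-2})$ is bounded and
integrable, and}
\begin{equation}
\int b_1\,\dw=\frac{\Tr F}{\lambda^2}.
\label{sum}
\end{equation}

(III) {\it Let $\rho=\lambda^2+F$, with $\lambda\neq0$ real and $F$ of trace
class. Regularity is not assumed. The number $\ell$ of eigenvalues of
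$Z^\dagger$, counted with algebraic multiplicity, is at most
$\lambda^{-2}\Tr F_-$, where $F_-\geq0$ is the negative part of $F$. It vanishes
if $\rho>0$. With $\Phi=\Tr F$, and $N(x)$ the number of positive integers
strictly less than $x$,}
\begin{equation}
(n_+,n_-)=
\begin{cases}
(\infty,\ \ell), & |\lambda|>1,\\
\big(N(\Phi+\ell),\ \ell+N(-\Phi-\ell)\big), & |\lambda|=1,\\
(0,\ \infty), & |\lambda|<1 .
\end{cases}
\label{count}
\end{equation}
{\it There is one borderline case. If the argument of $N$ is a positive integer,
that term may be larger by one. This does not happen if}
\begin{equation}
F=\sum_j\tau_j|u_j\ra\la u_j|,\qquad
\sum_j|\tau_j|\ln\big(2+\|Z^\dagger u_j\|\big)<\infty ,
\label{log}
\end{equation}
{\it for some real $\tau_j$ and some $u_j\in\cD$ with $\|u_j\|\leq1$, not
necessarily orthogonal.}
\medskip

Since $\int dx\,dy$ corresponds to $2\pi\theta\Tr$, at $|\lambda|=1$ the number
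$\Phi$ is the total flux of $\cB$ in units of $2\pi\hbar c/e$.
Condition~(\ref{log}) is a weak decay requirement. By polarization it holds when
$Z-\lambda a$ is bounded and the matrix elements of $F$ in the number basis
decrease rapidly. The same borderline case occurs on the commutative plane
\cite{ervo}.

To derive (I) we pass to the Bargmann representation \cite{barg} on the right of
$\psi$,
\begin{equation}
f(w)=\psi\,e^{wa^\dagger}|0\ra=\sum_n\frac{w^n}{\sqrt{n!}}\,\psi|n\ra,\qquad
\Tr\psi^\dagger\psi=\int\|f(w)\|^2e^{-|w|^2}\dw .
\label{barg}
\end{equation}
Let $\cL$ be the space of all $\cF$-valued functions for which this integral is
finite. The physical space $\cH\subset\cL$ consists of the entire ones. The
orthogonal projection onto it satisfies
\begin{equation}
(\Pi\xi)(w)=\int e^{(w-v)\bar v}\,\xi(v)\,\dv,\qquad
\|\xi-\Pi\xi\|\leq\|\db\xi\| .
\label{proj}
\end{equation}
The inequality is the gap of the usual Landau problem, as
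$[\db,\db^\dagger]=1$ on $\cL$. In this representation
\begin{equation}
(Df)(w)=T_wf(w).
\end{equation}
We take $D$ on its maximal domain, where it is closed, so that $H$ is
self-adjoint.\footnote{No choice of boundary condition is involved. Multiply the
$n$th term in Eq.~(\ref{barg}) by a smooth cutoff $\chi(n/L)$. The commutator of
this operation with $w$ or with $\partial$ has norm $O(L^{-1/2})$. Hence
polynomials with coefficients in $\cD$ form a core for $D$ and for
$D^\dagger=Z^\dagger-\partial$. Likewise, by cutting off and mollifying, smooth
functions of compact support form a core for the maximal operator $D_c$.}

Let the field be regular. Then $T_w$ is onto for every $w$, and its kernel is one
dimensional because the index is constant. Let $P_w$ be the orthogonal projection
onto this kernel, and introduce
\begin{equation}
G_w=(T_wT_w^\dagger)^{-1},\qquad R_w=T_w^\dagger G_w .
\end{equation}
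Dropping the subscript, we have
\begin{equation}
TR=1,\qquad RT=1-P\ \text{ on }\cD,\qquad R^\dagger R=G\leq1/\kappa .
\label{alg}
\end{equation}
As a map from $\cD$, with the graph norm, to its dual, $TT^\dagger$ is invertible
and polynomial in $w,\bar w$, with $\db(TT^\dagger)=-T$. So $G$ and $R$ are
smooth and $\db G=GTG$. It follows that
\begin{equation}
\db R=-G+RTG=-PG,\qquad \db P=PGT\ \text{ on }\cD .
\label{der}
\end{equation}
If $\gamma_0$ spans $\ker T_{w_0}$, then $[1-(w-w_0)R_{w_0}]^{-1}\gamma_0$ spans
$\ker T_w$ for $w$ near $w_0$. The kernels thus form a holomorphic line bundle on
$\mathbb{C}$. Every such bundle is trivial, which gives $\gamma(w)$. It is unique
up to an entire factor without zeros, and such a factor does not change $b$.
Differentiating $T\gamma=0$ gives $T\gamma'=\gamma$, so $(1-P)\gamma'=R\gamma$.
With $\hg=\gamma/\|\gamma\|$ the effective field is therefore
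\begin{equation}
b=1-\frac{\|(1-P)\gamma'\|^2}{\|\gamma\|^2}=1-\la\hg,G\hg\ra,
\qquad 1-\kappa^{-1}\leq b<1 .
\label{b}
\end{equation}

The commutative problem lives in the same space $\cL$. The subspace $\cH_c=P\cL$
consists of the functions $s=h\gamma$ with $h$ scalar, and
$s\mapsto he^{-\phi/2}$ maps it unitarily onto $L^2(d^2w/\pi)$. This map turns
$\db$ into $D_c$, and we identify the two. Thus {\it $D$ is $T$ restricted to the
kernel of $\db$, and $D_c$ is $\db$ restricted to the kernel of $T$}. Both have
the kernel $\cN=\cH\cap\cH_c$. The spin up LLL are exactly
\begin{equation}
f=h\gamma,\qquad h\text{ entire},\qquad
\|f\|^2=\int|h|^2e^{-\phi}\dw<\infty .
\label{up}
\end{equation}

For the spin down states and the excited levels we need two identities. Let
$\xi\in\cL$ take values in $\cD$, with $T\xi\in\cL$ and $\db\xi\in\cL$. Then
$\Pi\xi\in\dom D$, $P\xi\in\dom D_c$, and
\begin{equation}
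D\,\Pi\xi=\Pi\,(T\xi+\db\xi),\qquad D_c\,P\xi=P\,(\db\xi+GT\xi).
\label{master}
\end{equation}
The second is the Leibniz rule together with Eq.~(\ref{der}). For the first, pair
the integral in Eq.~(\ref{proj}) with $T_w^\dagger u$, $u\in\cD$, and write
$T_w=T_v+(v-w)$. Since
$(v-w)e^{(w-v)\bar v}=-\partial_{\bar v}e^{(w-v)\bar v}$, an integration by parts
gives
$\la T_w^\dagger u,(\Pi\xi)(w)\ra=\la u,\Pi(T\xi+\db\xi)(w)\ra$. The Gaussian
factor removes the boundary term. As $T_w$ is closed, this is the claim.

We apply Eq.~(\ref{master}) four times. The choices $\xi=s\in\dom D_c$ and
$\xi=f\in\dom D$ give
\begin{equation}
D\,\Pi s=\Pi D_cs,\qquad D_c\,Pf=PG\,Df .
\label{inter}
\end{equation}
Next take $\xi=Rf$ with any $f\in\cH$, for which $T\xi=f$ and $\db\xi=-PGf$.
Finally, for smooth $s\in\cH_c$ of compact support, take
\begin{equation}
\xi_s(w)=\int\frac{e^{(w-v)\bar v}}{w-v}\,s(v)\,\dv .
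\end{equation}
This function grows at most exponentially, and $\db\xi_s=s$. Also
$T\xi_s=-\Pi s$, because $T_ws(v)=(v-w)s(v)$. The last two choices give
\begin{equation}
D\,\Pi Rf=f-\Pi PGf,\qquad D_c\,P\xi_s=s-PG\,\Pi s .
\label{homot}
\end{equation}
Now let $g\in\ker D^\dagger$ and $t\in\ker D_c^\dagger$. By Eq.~(\ref{inter}),
\[
\la Pg,D_cs\ra=\la g,D\Pi s\ra=0,\qquad
\la\Pi Gt,Df\ra=\la t,D_cPf\ra=0 .
\]
So $P$ maps $\ker D^\dagger$ into $\ker D_c^\dagger$, and $\Pi G$ maps in the
opposite direction. Pairing Eqs.~(\ref{homot}) with $g$ and $t$ respectively
gives $g=\Pi GPg$ and $t=P\Pi Gt$. The two bounded maps are therefore inverse to
each other. The elements of $\ker D_c^\dagger$ are $t=\bar h\,e^{\phi}\gamma$ with
$h$ entire. Hence the spin down LLL are given, each exactly once, by
\begin{equation}
g=\Pi\big(\bar h\,e^{\phi}\,G\gamma\big),\qquad h\text{ entire},\qquad
\int|h|^2e^{\phi}\dw<\infty .
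\label{down}
\end{equation}

The bounds on the excited levels also come from Eq.~(\ref{inter}). Both $\Pi$ and
$P$ fix $\cN$, so they preserve $\cN^\perp$. Suppose $\|D_cs\|^2\leq x\|s\|^2$,
with $x<1$, on a $j$-dimensional subspace orthogonal to $\cN$. Then
$\|\Pi s\|^2\geq(1-x)\|s\|^2$ by Eq.~(\ref{proj}), while
$\|D\Pi s\|^2\leq x\|s\|^2$. The image of the subspace under $\Pi$ has dimension
$j$, and so $\nu_j\leq\mu_j/(1-\mu_j)$ if $\mu_j<1$. Similarly, if
$\|Df\|^2\leq x\|f\|^2$ with $x<\kappa$, then
\[
\|Pf\|^2=\|f\|^2-\|RDf\|^2\geq(1-x/\kappa)\|f\|^2,\qquad
\|D_cPf\|^2\leq x\kappa^{-2}\|f\|^2 .
\]
Thus $\mu_j\leq\nu_j/[\kappa(\kappa-\nu_j)]$ if $\nu_j<\kappa$. These are the two
inequalities (\ref{levels}), which hold trivially for $\mu_j\geq1$ and for
$\nu_j\geq\kappa$ respectively. This proves (I).

The uniform field (\ref{unif}) with $\lambda>1$ provides a check. Here
$\gamma=e^{wa^\dagger/\lambda}|0\ra$ and $b=1-\lambda^{-2}$, that is,
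$B_{\rm eff}=\cB/(1+e\theta\cB/\hbar c)$. This is the Seiberg--Witten relation
for constant fields \cite{sewi}. We have $\kappa=\lambda^2$, $\mu_j=1-\lambda^{-2}$
and $\nu_j=\lambda^2-1$, where $\varepsilon^2(\lambda^2-1)$ is the squared
coupling constant of Ref.~\cite{mara}. Both bounds in Eq.~(\ref{levels}) are then
equalities. The states (\ref{up}) are spanned by
$\psi=a^l\lambda^{-a^\dagger a}$, whose antinormal symbols are proportional to
$z^le^{-m\tw z\bar z/2\hbar}$. These are the LLL of Ref.~\cite{mara}.

We now turn to the sum rule (II). It rests on two properties of the eigenvectors
of a regular $Z$. The integrals from here on carry no Gaussian weight. The first
property is
\begin{equation}
\int\|P_wu\|^2\dw\leq\|\rho\|\,\|u\|^2,\qquad u\in\cF .
\label{bessel}
\end{equation}
To see this, take a smooth $s(w)\in\ker T_w$ of compact support and form the
Fourier transform $S(k)=\int e^{\bar kw-k\bar w}s(w)\,d^2w/\pi$. It is smooth with
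values in $\cD$, it has the same $L^2$ norm as $s$, and
$\partial_{\bar k}S=ZS$. Put $\eta=(\partial_k+Z^\dagger)S$ and $r=\|\rho\|$.
Using Eq.~(\ref{form}) we find
$\partial_{\bar k}\|S\|^2=\la\eta,S\ra$ and
$\partial_k\partial_{\bar k}\|S\|^2=\|\eta\|^2-\la S,\rho S\ra$. Therefore
\begin{equation}
\partial_k\partial_{\bar k}\big(e^{r|k|^2}\|S\|^2\big)
=e^{r|k|^2}\Big(\|\eta+r\bar kS\|^2+\la S,(r-\rho)S\ra\Big)\geq0 .
\end{equation}
By subharmonicity, the mean of $\|S\|^2$ on a circle of radius $|k|$ about the
origin is at least $e^{-r|k|^2}\|S(0)\|^2$. Integration over the radius gives
$\|S(0)\|^2\leq r\int\|s\|^2d^2w/\pi$. Since
$\la u,S(0)\ra=\int\la P_wu,s(w)\ra\,d^2w/\pi$, Eq.~(\ref{bessel}) follows by
duality.

The second property is a completeness relation. For $u\in\cD$ we have
\begin{equation}
\bar wP_wu=P_wZ^\dagger u,\qquad wR_wu=R_wZu-u+P_wu .
\label{decay}
\end{equation}
The operators $P_w$ and $R_w$ are uniformly bounded, so these equations show that
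they tend to zero strongly as $|w|\to\infty$. The second equation then gives
$wR_wu\to-u$. By Eq.~(\ref{der}) and Stokes' theorem,
\begin{equation}
\int_{|w|<L}PGu\,\dw=-\frac{1}{2\pi i}\oint_{|w|=L}R_wu\,dw
\;\longrightarrow\;u\qquad(L\to\infty).
\label{stokes}
\end{equation}
To make this converge absolutely, write $\rho=\lambda^2+F$ with $\lambda\neq0$ and
$F$ bounded. Equation~(\ref{form}) for $T$, applied to the vectors $\hg$ and $Gu$,
reads $\la\hg,u\ra=\la\hg,\rho Gu\ra$. In other words
\begin{equation}
\lambda^2PG=P-PFG .
\label{pg}
\end{equation}
Suppose that $\int\|F\hg\|^2d^2w<\infty$. Since
$\|PFGu\|\leq\|F\hg\|\|u\|/\kappa$, Eqs.~(\ref{bessel}) and (\ref{pg}) give the
first of the relations
\begin{equation}
\int\|PGu\|^2\dw\leq C\|u\|^2,\qquad
\int\la PGu,Pu\ra\dw=\|u\|^2,\qquad u\in\cF,
\label{compl}
\end{equation}
with a constant $C$. The second integral is then absolutely convergent and
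continuous in $u$, and its value follows from Eq.~(\ref{stokes}).

If $F$ is of trace class, Eq.~(\ref{bessel}) gives
$\int\|F\hg\|^2d^2w/\pi\leq\|\rho\|\Tr F^2$, so Eq.~(\ref{compl}) applies. Let
$F=\sum_j\tau_j|u_j\ra\la u_j|$ be the spectral decomposition. The trace of
Eq.~(\ref{pg}), together with Eq.~(\ref{b}), gives
\begin{equation}
\lambda^2b_1=\la\hg,FG\hg\ra=\sum_j\tau_j\la PGu_j,Pu_j\ra .
\label{b1}
\end{equation}
The $j$th term has $L^1(d^2w/\pi)$ norm at most $|\tau_j|(C\|\rho\|)^{1/2}$, and
its integral is $\tau_j$. Hence $b_1$ is integrable and Eq.~(\ref{sum}) holds.
Boundedness was shown in Eq.~(\ref{b}). This proves (II).

Under condition (\ref{log}) we get slightly more. Inserting the adjoint of
Eq.~(\ref{pg}) into $\la\hg,FG\hg\ra$ gives, for any bounded $F$,
\begin{equation}
\lambda^4b_1=\la\hg,F\hg\ra-\la F\hg,GF\hg\ra .
\label{b2}
\end{equation}
With the decomposition (\ref{log}) and the Cauchy--Schwarz inequality, $|b_1|$ is
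at most a constant times $\sum_j|\tau_j|\|Pu_j\|^2$. Put
$y_j=1+\|Z^\dagger u_j\|^2$ and use $\ln(1+|w|^2)\leq\ln y_j+|w|^2/y_j$. By
Eqs.~(\ref{bessel}) and (\ref{decay}), the integral of $\ln(1+|w|^2)\|Pu_j\|^2$
with respect to $d^2w/\pi$ is at most $\|\rho\|(1+\ln y_j)$. Summing over $j$,
\begin{equation}
\int|b_1|\ln(1+|w|^2)\,d^2w<\infty .
\label{logb}
\end{equation}

We can now count the LLL of a regular field with $F$ of trace class, by the
method of Refs.~\cite{ahca,ervo}. The function
\begin{equation}
\phi_1(w)=\int\ln\frac{|w-v|^2}{1+|v|^2}\;b_1(v)\,\dv
\end{equation}
solves $\partial\db\phi_1=b_1$. A harmonic term in $\phi$ can be absorbed into
$\gamma$, so we may take $\phi=(1-\lambda^{-2})|w|^2+\phi_1$. As $b_1$ is bounded
and integrable, $\phi_1$ changes only by a bounded function if the kernel is
replaced by $K=\ln[(1+|w-v|^2)/(1+|v|^2)]$. The elementary inequality
$1+|p+q|^2\leq2(1+|p|^2)(1+|q|^2)$ gives
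\[
|K|\leq\ln2+\ln(1+|w|^2),\qquad
\big|K-\ln(1+|w|^2)\big|\leq\ln2+2\ln(1+|v|^2).
\]
By dominated convergence and Eq.~(\ref{sum}),
\begin{equation}
\phi=(1-\lambda^{-2})|w|^2+\big(\lambda^{-2}\Phi+o(1)\big)\ln(1+|w|^2),
\qquad|w|\to\infty ,
\label{asym}
\end{equation}
and the error term is bounded if Eq.~(\ref{logb}) holds. We insert this in
Eqs.~(\ref{up}) and (\ref{down}). For $|\lambda|>1$ every polynomial is allowed in
Eq.~(\ref{up}), while Eq.~(\ref{down}) forces $h$ to be square integrable and
hence zero. For $|\lambda|<1$ the roles are reversed. For $|\lambda|=1$ note that
the entire functions with $\int|h|^2(1+|w|^2)^{-x}d^2w<\infty$ are spanned by the
$w^l$ with $l+1<x$, and there are $N(x)$ of these. Hence
\begin{equation}
N(\pm\Phi-\delta)\leq n_\pm\leq N(\pm\Phi+\delta)\qquad\text{for all }\delta>0,
\end{equation}
and $\delta=0$ is allowed under condition (\ref{log}). A regular field has
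$\ell=0$, so this proves (III) for regular fields.

It remains to treat strong fields, for which Eq.~(\ref{reg}) can fail. Let
$M\subset\cD$ be a finite dimensional subspace with $Z^\dagger M\subset M$. With
respect to $\cF=M^\perp\oplus M$,
\begin{equation}
Z=\begin{pmatrix}Z_0&W\\0&J\end{pmatrix},
\label{block}
\end{equation}
where $W$ and $J$ are bounded and of finite rank. Summing Eq.~(\ref{form}) over an
orthonormal basis of $M$, the contributions of $J$ cancel and
\begin{equation}
\lambda^2\dim M+\Tr_MF=\Tr_M\rho=-\Tr W^\dagger W\leq0 .
\label{trM}
\end{equation}
Thus $\dim M\leq\lambda^{-2}\Tr F_-$, and $M=0$ if $\rho>0$. The sum of two such
subspaces is another one, so there is a largest. It is the span of all
generalized eigenvectors of $Z^\dagger$ and has dimension $\ell$. We take $M$ to be
this subspace.

Since $Z$ differs from $Z_0\oplus0$ by a bounded operator of finite rank, $Z_0$
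inherits the first and third of our assumptions. If $Q$ projects onto $M^\perp$,
Eqs.~(\ref{form}) and (\ref{trM}) give the second, in the form
\begin{equation}
[Z_0,Z_0^\dagger]=\lambda^2+F_0,\qquad F_0=QFQ-WW^\dagger,\qquad
\Tr F_0=\Phi+\lambda^2\ell .
\label{shift}
\end{equation}
We claim that $Z_0$ is regular. Otherwise there are unit vectors $u_n$ and points
$w_n$ with $(Z_0^\dagger-\bar w_n)u_n\to0$. Passing to a subsequence, $u_n$
converges weakly to some $u$, and $w_n$ tends to a point $w$ or to infinity. In
the first case $Z_0^\dagger u=\bar wu$. Then $M+\mathbb{C}u$ is invariant under
$Z^\dagger$, so $u=0$ by maximality. In the second case
$\bar w_n\la u',u_n\ra=\la Z_0u',u_n\ra+o(1)$ is bounded for each
$u'\in\dom Z_0$, and again $u=0$. As $F_0$ is compact, it follows that
\[
\|(Z_0^\dagger-\bar w_n)u_n\|^2\geq\lambda^2+\la u_n,F_0u_n\ra\to\lambda^2,
\]
which is a contradiction.

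Condition (\ref{log}) also passes from $F$ to $F_0$. For the term $QFQ$ this
follows from $Z_0^\dagger Qu=QZ^\dagger u$. For the finite rank term $WW^\dagger$
it is enough that $ZM\subset\cD$. If $u\in M$, then $Z^\dagger u\in\cD$, and
Eq.~(\ref{form}) gives $\la Zu,Zu'\ra=\la(ZZ^\dagger-\rho)u,u'\ra$ for all
$u'\in\cD$. So $Zu\in\dom Z^\dagger=\cD$, as required.

Let $D_0=Z_0-w$ and $D_J=J-w$ act on the functions in $\cH$ with values in
$M^\perp$ and in $M$ respectively. Then
\begin{equation}
D=\begin{pmatrix}D_0&W\\0&D_J\end{pmatrix},\qquad
D^\dagger=\begin{pmatrix}D_0^\dagger&0\\W^\dagger&D_J^\dagger\end{pmatrix}.
\end{equation}
The operator $D_J$ is injective, because $J-w$ is invertible for all but finitely
many $w$. It is Fredholm of index $-\ell$, because $w$ acts as $\ell$ copies of
the creation operator and $J$ is a relatively compact perturbation. Hence
$D_J^\dagger$ is onto and has an $\ell$-dimensional kernel. We conclude that
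\begin{equation}
n_+=\dim\ker D_0,\qquad n_-=\ell+\dim\ker D_0^\dagger .
\end{equation}
The count for regular fields, applied to $Z_0$ with the trace (\ref{shift}), now
gives Eq.~(\ref{count}). This completes the proof of (III). The fluxons of
Refs.~\cite{poly,grne} are the special case $Z_0=a$, $W=0$, $J$ diagonal. They
have $\Phi=-\ell$, and we get $(n_+,n_-)=(0,\ell)$, in agreement with the chiral
zero modes of Ref.~\cite{grne}.

The count at the critical fields can be checked directly for a rotationally
symmetric field, $Z|n\ra=\sqrt{q_n}\,|n-1\ra$ with $q_0=0$. Here $F$ has
eigenvalues $q_{n+1}-q_n-1$, and $\Phi=\lim(q_n-n)$. If $q_n>0$ for $n\geq1$, the
solutions of $Z\psi=\psi a$ with definite angular momentum are
\begin{equation}
\psi_l=\sum_{n\geq0}\sqrt{\frac{(n+l)!}{q_1\cdots q_n}}\;|n\ra\la n+l|,
\qquad l=0,1,\dots
\label{radial}
\end{equation}
If $q_n=n+\Phi$ for large $n$, the squared norm behaves like $\sum n^{l-\Phi}$,
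and $N(\Phi)$ of these states are normalizable. For $q_n=n+\Phi+2/\ln(n+2)$, with
$\Phi$ a positive integer, it behaves like $\sum n^{l-\Phi}(\ln n)^{-2}$, and one
more state is normalizable. So the borderline case in (III) does occur.

A strong field can do something which has no commutative analogue. On the
ordinary plane a bounded integrable field never binds zero modes of both spins,
and binds none if its flux vanishes. Take instead $q_n=0$ for $n\leq\ell$ and
$q_n=n$ for $n>\ell$, with $\ell\geq2$. Then $Z-a$ has finite rank, so the
potential $\boldsymbol{\cA}$ is a polynomial times a Gaussian, and $\Phi=0$.
Equation~(\ref{count}) nevertheless gives $n_+=\ell-1$ and $n_-=\ell$. The states
are
\begin{equation}
\sum_{n\geq0}\sqrt{\frac{(n+l)!}{(n+\ell)!}}\;|n+\ell\ra\la n+l|
\quad(0\leq l\leq\ell-2),\qquad
|k\ra\la0|\quad(0\leq k\leq\ell-1),
\end{equation}
for spin up and spin down respectively, as substitution confirms. The flux alone
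therefore cannot determine the degeneracies.

The map also settles the case of infinite flux of one sign. {\it If
$\rho\geq\kappa>0$ and $F=\rho-1$ is not of trace class, then
$(n_+,n_-)=(\infty,0)$ for $F\geq0$ and $(n_+,n_-)=(0,\infty)$ for $F\leq0$.}
Indeed $TT^\dagger\geq\rho$ implies $G\leq\rho^{-1}$, so for $F\geq0$
Eq.~(\ref{b}) gives $b\geq\la\hg,F\hg\ra/\|\rho\|$. For $F\leq0$,
Eq.~(\ref{b2}) with $\lambda=1$ gives $b\leq\la\hg,F\hg\ra$. If $b$ were
integrable, then $\la\hg,|F|\hg\ra$ and $\|F\hg\|^2$ would be integrable too.
Equation~(\ref{compl}) and the Cauchy--Schwarz inequality would give
$\|u\|^2\leq C\int\|Pu\|^2d^2w/\pi$. Summing over $u=|F|^{1/2}|n\ra$ would give
$\Tr|F|<\infty$, contrary to our assumption. So $\pm\phi$ is smooth and
subharmonic, and its Laplacian has infinite integral. For such a weight the
entire functions with $\int|h|^2e^{\mp\phi}d^2w<\infty$ form an infinite
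dimensional space, by the theorem of Rozenblum and Shirokov \cite{rosh}. For the
opposite spin, $|h|^2e^{\pm\phi}$ is subharmonic, and so it is integrable only if
$h=0$.

These results have a simple meaning in quantum optics. With
$\sigma^\pm=(\sigma_x\pm i\sigma_y)/2$, Eq.~(\ref{ham}) reads
\begin{equation}
H=i\varepsilon\,\sigma^+D^\dagger-i\varepsilon\,\sigma^-D+mc^2\sigma_z .
\end{equation}
For a uniform field with $|\lambda|>1$, $D$ is a multiple of an annihilation
operator, and this is the AJC model \cite{mara}. An inhomogeneous field gives a
two-level atom coupled to two modes, nonlinearly to one of them. The LLL are its
dark states, which show no Rabi oscillation or Zitterbewegung, and
Eq.~(\ref{count}) counts them. The remaining states evolve with frequencies of at
least $(m^2c^4+\varepsilon^2\nu_1)^{1/2}/\hbar$. For a regular field
Eq.~(\ref{levels}) bounds this threshold on both sides, and shows that the gap
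$\nu_1$ vanishes exactly when the commutative gap $\mu_1$ does.

In conclusion, the correspondence between the LLL of the noncommutative Dirac
oscillator and commutative ones extends from uniform fields to all regular
fields, exactly in $\theta$, with the effective field (\ref{b}). For the excited
levels we have obtained sharp bounds rather than an equality of spectra. A trace
class inhomogeneity of any shape and strength leaves both critical fields in
place, but it can bind states there. As long as $1+e\theta\cB/\hbar c>0$, their
number is the Aharonov--Casher number of the covariant flux, with no further
dependence on $\theta$ outside the borderline case. For stronger fields the only
correction comes from the number $\ell$ of eigenvalues of $Z^\dagger$. Each of
them adds one spin down state and raises the flux seen by the other states by one
unit. Unbounded fields and the degenerate background $\lambda=0$ are not covered
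by our analysis.

\end{document}
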